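\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dp}{D_{2p}}
\newcommand{\fp}{\hat\pi}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title[Realizing dihedral covering spaces]{Realization of $3$--manifolds\\ as covering spaces of coloured knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p=2k+1$ be a prime. We prove that whether a closed oriented $3$--manifold is a $p$--fold irregular dihedral branched cover of a knot depends only on the $k$th lower central quotient of its fundamental group and on its fundamental class in that quotient. The number $k$ is best possible. For $p=3$ this is the Hilden--Hirsch--Montesinos theorem. It follows that every homology sphere is a $p$--fold dihedral cover for every odd prime $p$, and that being such a cover is invariant under homology cobordism. We determine the covers with finite cyclic first homology for all $p$, and those with torsion-free first homology for $p=5$. For a wide class of primitive monodromy groups of degree $d$, we show that the covering spaces form a union of $Y_{d-3}$--equivalence classes.
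\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. A representation $\rho$ of a knot group onto the dihedral group $\Dp$ determines a $p$--sheeted irregular branched cover of $S^3$. Kricker and Moskovich \cite{KM} showed how to present a coloured knot by surgery in $\ker\rho$ on a standard one, and how to lift that presentation to the cover. Here we travel in the opposite direction. We are given a surgery on the covering space, and we ask whether it can be brought about by changing the knot.

The reason to ask is the problem of which manifolds occur. When $p=3$ all closed oriented $3$--manifolds do, by the theorem of Hilden, Hirsch, and Montesinos \cite{Hil,Hir,Mon}. Chumillas and Montesinos \cite{CM} took up the question for larger $p$ and found an obstruction: the first homology of the cover is a module over
\[
R=\Z[\theta],\qquad \theta=\zeta+\zeta^{-1},\qquad \zeta=e^{2\pi i/p}.
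\]
This says nothing about homology spheres, and it leaves open how much else is obstructed. A dihedral cover is the quotient by an involution of a manifold with $\Dp$--symmetry, so one might expect restrictions on its geometry or on its whole fundamental group. We will see that all obstructions live in one nilpotent quotient, and we will identify which one.

Throughout, $3$--manifolds are connected and oriented, and are closed unless they are visibly not. We write $\gamma_1\pi=\pi$ and $\gamma_{n+1}\pi=[\gamma_n\pi,\pi]$.

\begin{defn}[Dihedral cover]
A \emph{$\Dp$--cover} is a $3$--manifold which is the $p$--fold irregular dihedral branched cover of some $\Dp$--coloured knot in $S^3$.
\end{defn}

\begin{defn}[Nilpotent type]
The \emph{$n$th nilpotent type} of $M$ is the isomorphism class of the pair consisting of the group $\pi_1M/\gamma_n\pi_1M$ and the image of $[M]$ in its third integral homology.
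\end{defn}

\begin{thm}\label{T:main}
Let $p=2k+1$ be a prime.
\begin{enumerate}
\item If $M$ and $M'$ have the same $k$th nilpotent type and $M$ is a $\Dp$--cover, then so is $M'$.
\item For every $p\geq5$ this becomes false if $k$ is replaced by $k-1$.
\end{enumerate}
\end{thm}

All $3$--manifolds have the same first nilpotent type, so the case $p=3$ is the Hilden--Hirsch--Montesinos theorem. In the proofs we therefore assume $p\geq 5$.

\begin{cor}\label{C:spheres}
For every odd prime $p$, every integral homology sphere is a $\Dp$--cover. The coloured knot may be taken in any of the $p$ $\rho$--equivalence classes of \cite{KM}. More generally, a manifold which is integrally homology cobordant to a $\Dp$--cover is a $\Dp$--cover.
\end{cor}

Theorem \ref{T:main} reduces the realization problem to finding one example of each type. This leads to explicit answers, of which we give two.

\begin{thm}\label{T:cyclic}
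Let $p\geq5$ and suppose that $H_1(M)\cong\Z/m$ is finite cyclic. Then $M$ is a $\Dp$--cover if and only if $R/\alpha R\cong\Z/m$ for some $\alpha\in R$.
\end{thm}

For example, the lens space $L(m,q)$ is a $D_{10}$--cover exactly when $m=|a^2-ab-b^2|$ with $a$ and $b$ coprime, that is, for $m=1,5,11,19,29,31,41,55,\ldots$.

\begin{thm}\label{T:five}
Let $p=5$, suppose that $H=H_1(M)$ is torsion-free, and regard the triple cup product form of $M$ as an element $\omega\in\Lambda^3_{\Z}H$. Then $M$ is a $D_{10}$--cover if and only if $H$ has an $R$--module structure for which $\omega$ maps to zero in $\Lambda^3_RH$.
\end{thm}

A modification of the knot complement takes place in all the sheets of the cover at once, and we want it to be felt in only one. We have two approaches to this difficulty, and Theorem \ref{T:main} needs both.

\subsection*{The exact approach}
Some modifications can be switched off in several independent ways. Surgery on a tree clasper, for instance, is trivial as soon as any one leaf is trivial. Given one leaf for each unwanted sheet, we can switch the sheets off one at a time. This works far beyond dihedral groups.

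\begin{defn}[Admissible pair]
Let $G$ be a primitive permutation group of degree $d\geq3$, and let $C\subset G$ be a conjugacy class of elements of even order $e$. The pair $(G,C)$ is \emph{admissible} if each point stabilizer is generated by the elements of $C$ which it contains. A \emph{$(G,C)$--cover} is a $d$--fold cover of $S^3$, branched over an oriented link, with monodromy group $G$ and with meridians mapping into $C$.
\end{defn}

Recall that \emph{$Y_n$--equivalence} is generated by surgery on tree claspers with $n+2$ leaves \cite{GGP,Hab}.

\begin{thm}\label{T:general}
Let $(G,C)$ be admissible of degree $d\geq4$, and let $M$ be a $(G,C)$--cover. Assume that
\begin{equation}\label{E:hyp}
d\text{ is prime to }e\cdot|H_2(G;\Z)|,\qquad\text{or}\qquad H_1(M;\Z/d)=0.
\end{equation}
Then every manifold $Y_{d-3}$--equivalent to $M$ is a $(G,C)$--cover, branched over a link with the same number of components. For $G=\Dp$ with $p\geq5$, the number $d-3$ cannot be lowered.
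\end{thm}

Admissible pairs satisfying the first alternative include $\Dp$ with its reflections, the Weyl group of $E_6$ acting on the $27$ lines with its reflections, and $GL_3(\mathbb{F}_2)$ and $M_{23}$ acting on $7$ and $23$ points with their involutions.

\subsection*{The approximate approach}
If there are too few leaves, we settle for making each unwanted lift trivial when the other lifts are ignored. The lifts are still entangled with each other, but the resulting errors are commutators, and they have more leaves than the modification we started with. We correct them in the same way, and after finitely many rounds the exact approach takes over.

\subsection*{Sources}
The idea of a surgery curve which encircles two equally coloured strands, and so disappears from the sheets fixed by their colour, comes from Montesinos's treatment of three sheets \cite{Mon}. Our calculus of Brunnian twists is modelled on the clasper calculus of Goussarov and Habiro, but we prove what we use of it. The passage from nilpotent types to surgery is due to Cochran, Gerges, and Orr \cite{CGO}.

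\subsection*{Questions left open}
\begin{itemize}
\item We list the realizable nilpotent types only in the cases of Theorems \ref{T:cyclic} and \ref{T:five}. What is the list in general?
\item Is every homology sphere an $n$--fold dihedral cover when $n$ is odd and composite? Our proof uses primitivity.
\item For which admissible pairs is $S^3$ itself a $(G,C)$--cover?
\end{itemize}

\section{Lifting loops to covering spaces}\label{S:lifting}

Let $(G,C)$ be admissible, with $G$ acting on the right of a set $\Omega$ of sheets, one of which is called $0$. Let $M$ be the $(G,C)$--cover given by a link $K$ and a representation $\rho\colon\Gamma=\pi_1(S^3-K)\twoheadrightarrow G$, and put $\Delta=\ker\rho$. A \emph{meridian} is any conjugate of a positively oriented meridian, and its \emph{colour} is its image under $\rho$. Each component of $K$ has meridians of every colour in $C$.

\begin{lem}\label{L:separate}
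If $i\neq j$, then some element of $C$ fixes $j$ and moves $i$.
\end{lem}

\begin{proof}
Otherwise $i$ and $j$ have the same stabilizer. By primitivity all stabilizers then coincide, so they are trivial and $G$ has prime order $d$. But $|G|$ is even and $d\geq3$.
\end{proof}

We must keep track of framings. For a $3$--manifold $Y$, let $\fp(Y)$ be the fundamental group of its bundle of oriented frames. It is a central extension of $\pi_1Y$ by a group $\{1,z\}$, where $z$ is a full rotation. Let $\hat\Delta\subset\fp(S^3-K)$ be the preimage of $\Delta$. Lifting to sheet $i$ defines a homomorphism $\lambda_i\colon\hat\Delta\to\fp(M)$ with $\lambda_i(z)=z$.

For $\sigma\in C$, let $u_\sigma\in\hat\Delta$ be the $e$th power of a meridian of colour $\sigma$, carrying the frame of cylindrical coordinates about $K$. This frame makes one full rotation on each circuit, both downstairs and upstairs. Hence
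\begin{equation}\label{E:u}
u_\sigma\mapsto z^e=1\in\fp(S^3),\qquad \lambda_i(u_\sigma)=z^{e/l},
\end{equation}
where $l$ is the length of the cycle of $\sigma$ containing $i$.

\begin{lem}\label{L:two}
If \eqref{E:hyp} holds and $i\neq j$, then $(\lambda_i,\lambda_j)\colon\hat\Delta\to\fp(M)\times\fp(M)$ is onto.
\end{lem}

\begin{proof}
First ignore the frames, keeping the notation $\lambda_a$. The stabilizer of $a$ in $\Gamma$ maps onto $\pi_1M$, and this map kills the meridians which fix $a$. Their colours generate the stabilizer of $a$ in $G$, so $\lambda_a(\Delta)=\pi_1M$. Thus $N=\lambda_i(\ker\lambda_j)$ is a normal subgroup of $\pi_1M$, and it makes sense at any base point. We must show that $Q=\pi_1M/N$ is trivial.

Put $\Delta_a=\lambda_a^{-1}(N)$, so that $g^{-1}\Delta_ag=\Delta_{a\rho(g)}$. Let $\mu$ be a meridian whose colour fixes $j$ and moves $i$. For $g\in\Delta$, the commutators $[\mu^{\pm1},g]$ lie in $\ker\lambda_j\subset\Delta_i$. So $\mu$ normalizes $\Delta_i$ and centralizes $\Delta/\Delta_i\cong Q$. In particular $\Delta_i=\Delta_{i\rho(\mu)}$, and by primitivity all the $\Delta_a$ are equal. By Lemma \ref{L:separate}, meridians such as $\mu$ normally generate $\Gamma$. Therefore $\tilde G=\Gamma/\Delta_i$ is a central extension of $G$ by $Q$.

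By centrality, the $d$ surjections $\Delta\to Q$ induced by the $\lambda_a$ coincide. Their sum is zero, because the full preimage of a loop in $S^3$ is null-homologous in $M$. So $Q$ is a quotient of $H_1(M;\Z/d)$, which settles the second alternative of \eqref{E:hyp}.

For the first, note that $\mu^e=1$ in $\tilde G$ for every meridian $\mu$. Two meridians of the same colour are equal in $\tilde G$, as we see by lifting to a sheet fixed by that colour. So all meridians are conjugate in $\tilde G$, and its abelianization has order dividing $e$. Since $Q\cap[\tilde G,\tilde G]$ is a quotient of $H_2(G;\Z)$, the group $Q$ is killed by $e\cdot|H_2(G;\Z)|$ as well as by $d$. Again $Q=1$.

Now restore the frames. For $\sigma\in C$, the set of sheets $a$ with $\lambda_a(u_\sigma)=z$ is non-empty, since $e$ is the least common multiple of the cycle lengths. It omits the fixed points of $\sigma$. These sets are permuted by $G$, so by primitivity one of them contains exactly one of $i$ and $j$. The images of this $u_\sigma$ and of $z$ generate $\{1,z\}\times\{1,z\}$.
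\end{proof}

\section{Exact approach}\label{S:exact}

\subsection{Surfaces with holes}
A \emph{surface with holes} is a compact connected oriented surface $\Sigma$ in which some, but not all, of the boundary components are designated as \emph{holes}. Let $\hat\Sigma$ be the result of filling each hole with a disc. We picture $\Sigma$ as a thin ribbon around a graph in which the holes are disjoint circles, each attached to the rest by a stem. Then each band borders at most one hole, and the holes are part of a free basis of $\pi_1\Sigma$. A hole of an embedded surface is \emph{capped} if the embedding extends over its disc.

Fix a trivialization of the tangent bundle of $\hat\Sigma$. An embedding $\Sigma\subset Y$ then gives a homomorphism $\pi_1\Sigma\to\fp(Y)$ up to conjugation, which we call its \emph{class}. A \emph{crossing change along an arc} joining two bands pushes a finger of the first band along the arc and through the second.

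\begin{lem}\label{L:ribbon}
Every homomorphism is the class of an embedding. Two embeddings of the same class are related by isotopies and crossing changes. If a hole has trivial class, then it can be made capped by crossing changes.
\end{lem}

\begin{proof}
Regard $\Sigma$ as a disc with bands. The core of each band may follow any loop, and a full twist in the band multiplies its class by $z$. A generic homotopy of the cores consists of isotopies and crossing changes. Once the cores agree, the bands differ by even numbers of full twists, and two full twists are removed by changing the crossing of a kink. For the last statement, apply the first to $\Sigma$ with that hole filled.
\end{proof}

\begin{defn}[Brunnian move]
Let $W$ be a compact $3$--manifold whose boundary is identified with $\partial(\Sigma\times I)$. Suppose that for each hole, with filling disc $D$, the manifold $W\cup(D\times I)$ is homeomorphic rel boundary to $(\Sigma\cup D)\times I$. Given an embedding $\Sigma\subset Y$, the replacement of $\Sigma\times I$ by $W$ is a \emph{Brunnian move} along $\Sigma$.
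\end{defn}

If a hole is capped, then the move does not change $Y$, and the homeomorphism is supported near $\Sigma\cup D$. Surgery on a tree clasper is a Brunnian move with one hole for each leaf \cite{GGP,Hab}.

\begin{lem}\label{L:descent}
Let $\bar\Sigma\subset S^3-K$ be a surface whose loops lie in $\ker\rho$, and which has a hole capped in $S^3$. The cap may meet $K$. Performing the same Brunnian move along all $d$ lifts of $\bar\Sigma$ turns $M$ into a $(G,C)$--cover, branched over a link with as many components as $K$.
\end{lem}

\begin{proof}
Perform the move along $\bar\Sigma$. The base is still $S^3$, and $K$ becomes a new link in it. The covering is trivial over $\bar\Sigma\times I$, and we extend it trivially over $W$. Its monodromy group is still $G$, since $\Gamma$ is generated by loops which miss $\bar\Sigma\times I$.
\end{proof}

\subsection{Switching off the sheets}

\begin{prop}\label{P:exact}
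If \eqref{E:hyp} holds, then any Brunnian move with at least $d-1$ holes turns $M$ into a $(G,C)$--cover, branched over a link with as many components as $K$.
\end{prop}

\begin{proof}
Let the move be along $\Sigma\subset M$. Ignoring surplus holes, call the holes $x_j$ and their filling discs $D_j$, for $j\in\Omega-\{0\}$. Choose a meridian $\mu_j$ whose colour $\sigma_j$ fixes $j$ and moves $0$.

\emph{Step 1: The right class.} For $g\in\hat\Delta$, the commutator $[\mu_j,g]=\mu_jg\mu_j^{-1}g^{-1}$ is a well-defined element of $\hat\Delta$. Its $0$th lift is $\lambda_{0\sigma_j}(g)$, transported along a fixed path, times $\lambda_0(g)^{-1}$. By Lemma \ref{L:two}, we may choose $g_j$ so that $\lambda_0([\mu_j,g_j])$ is the class of $x_j$.

Embed $\hat\Sigma$ in $S^3$ as follows. The disc $D_j$ is a band sum of two small meridian discs of $K$, whose boundaries represent $\mu_j$ and $g_j\mu_j^{-1}g_j^{-1}$. The rest of the surface misses $K$, and the remaining basis elements of $\pi_1\Sigma$ are sent to preimages under $\lambda_0$ of their classes in $\fp(M)$. Call the resulting copy of $\Sigma$ in the link complement $\bar\Sigma$. The class of its $j$th hole is $[\mu_j,g_j]$, because both have the same underlying loop and both die in $\fp(S^3)$. So the loops of $\bar\Sigma$ lie in $\ker\rho$, and its $0$th lift $\Sigma_0$ has the same class as $\Sigma$.

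\emph{Step 2: The right embedding.} Regard $\hat\Sigma$ as a ribbon around a graph $\bar X$, in which $D_j$ is represented by an arc $\alpha_j$ with both ends on $K$. The covering is trivial over $\bar X-K$, so the sheets over it are labelled by $\Omega$. The $j$th hole of $\Sigma_0$ runs along the $0$th lift of $\alpha_j$ and returns along a different lift, because $\sigma_j$ moves $0$. Thus $\Sigma_0$ is a ribbon around a graph $X\subset M$ which contains one or two lifts of each edge of $\bar X$.

We claim that any crossing change of $\Sigma_0$ is induced by a crossing change of $\hat\Sigma$ in $S^3-K$. Suppose that it is along an arc $a$ from the $i$th lift of an edge $E$ to the $i'$th lift of an edge $E'$. By general position, $a$ projects to an embedded arc $\bar a$ whose interior misses $K\cup\bar X$. Let $g\in G$ be its monodromy, so that $ig=i'$. A crossing change along $\bar a$ lifts to crossing changes between the $l$th lift of $E$ and the $(lg)$th lift of $E'$, one for each $l\in\Omega$. Such a change alters $\Sigma_0$ only by an isotopy, unless both of these lifts belong to $X$.

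So there is no unwanted effect, unless $X$ contains second lifts of both edges, on sheets $h$ and $h'$, and $hg=h'$. In that case choose $\tau\in C$ fixing $i'$ and moving $h'$. Near the end of $\bar a$, insert a thin lasso around $K$ of colour $\tau$. The lift of the lasso to sheet $i'$ encircles an unbranched component of the covering link, so $a$ changes by an isotopy in the complement of $X$. The monodromy becomes $g\tau$, and $hg\tau\neq h'$. This proves the claim. By Lemma \ref{L:ribbon}, we may now assume that $\Sigma_0$ is isotopic to $\Sigma$.

\emph{Step 3: The other sheets.} The holes of $\bar\Sigma$ are capped in $S^3$, so Lemma \ref{L:descent} applies. For $j\neq0$, the colour $\sigma_j$ fixes $j$, so $D_j$ lifts homeomorphically to a cap for the $j$th hole of $\Sigma_j$. These caps are disjoint from each other and from the other lifts of $\bar\Sigma$. Hence only the move along $\Sigma_0$ changes $M$.
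\end{proof}

A $Y_{d-3}$--surgery is a Brunnian move with $d-1$ holes, and for $d\geq4$ it preserves homology. This proves Theorem \ref{T:general}, apart from its last sentence, which is proved in Section \ref{SS:sharp}.

\section{Approximate approach}\label{S:approx}

From now on $p=2k+1\geq5$, and $G=\Dp$ acts on $\Omega=\Z/p$. It is generated by $s\colon i\mapsto i+1$ and $t\colon i\mapsto-i$, and $C$ is the class of reflections. Since $H_2(\Dp;\Z)=0$, condition \eqref{E:hyp} holds. So \emph{Brunnian moves with at least $2k$ holes take $\Dp$--covers to $\Dp$--covers}.

\subsection{Tools}

\begin{defn}[Twist]
Let $f$ be a homeomorphism of $\Sigma$ which fixes the boundary, and which becomes isotopic to the identity rel boundary when any one hole is filled. Cutting a $3$--manifold along an embedded copy of $\Sigma$ and regluing by $f$ is a \emph{twist}.
\end{defn}

A twist is a Brunnian move. It is undone by another twist with the same holes, given by $f^{-1}$.

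\subsubsection{Crossing two twists}

\begin{lem}\label{L:cross}
Let $Y'$ be obtained from $Y$ by twists along disjoint surfaces. Let $Y''$ be obtained in the same way after a crossing change between two different surfaces $\Sigma$ and $\Sigma'$ of the family. Then $Y''$ is obtained from $Y'$ by a single twist, whose holes include all but at most one of the holes of $\Sigma$ and all but at most one of those of $\Sigma'$.
\end{lem}

\begin{proof}
Near the crossing, make both bands horizontal with their positive sides up, so that they overlap in a square when seen from above. Identifying the two squares gives an embedded surface $\Sigma''=\Sigma\cup\Sigma'$. Extend the gluing maps $f$ and $f'$ to $\Sigma''$ by the identity. The two configurations place $\Sigma$ and $\Sigma'$ at different levels of $\Sigma''\times I$, in the two possible orders. They therefore reglue $\Sigma''$ by $ff'$ and by $f'f$, and differ by regluing along a copy of $\Sigma''$ by a commutator of $f^{\pm1}$ and $f'^{\pm1}$. At most one hole of each surface meets the square. Any other hole is a boundary component of $\Sigma''$, and filling it trivializes $f$ or $f'$, and hence the commutator.
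\end{proof}

\subsubsection{Twists and the lower central series}

\begin{lem}\label{L:lcs}
Let $Y'$ be obtained from a compact $3$--manifold $Y$ by twists along disjoint surfaces. Suppose that each has at least three holes, two of which lie in $\gamma_N\pi_1Y$. For $n\leq N+1$, a loop which misses the surfaces lies in $\gamma_n\pi_1Y$ if and only if it lies in $\gamma_n\pi_1Y'$.
\end{lem}

\begin{proof}
Let $E$ be the fundamental group of the complement of the handlebodies $\Sigma\times I$. Then $\pi_1Y=E/A$ and $\pi_1Y'=E/A'$, where $A$ and $A'$ are normally generated by the boundaries of old and new meridian discs. Take the discs which correspond to a system of arcs cutting each $\Sigma$ into a disc, with each arc meeting at most one hole. The old and new relators for an arc $a$ differ by the loop $f(a)a^{-1}$.

There are two holes $c$ and $c'$ which miss $a$, with $c\in\gamma_N\pi_1Y$. Filling either one kills $f(a)a^{-1}$. In the free group $\pi_1\Sigma$, this loop therefore lies in the normal closure $\ncl{c}$ and has exponent sum zero in $c$. So it lies in $[\ncl{c},\pi_1\Sigma]$. As $c\in A\cdot\gamma_NE$, the old and new relators agree modulo $[A,E]\cdot\gamma_{N+1}E$. In the nilpotent group $E/\gamma_{N+1}E$ this gives $A'\subset A\subset A'[A,E]$, and hence $A=A'$.
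\end{proof}

\subsubsection{Pushes}
Let $w\geq2$. Take a disc with holes $g_1,\ldots,g_w$, and with one more small hole which we call the \emph{eye}. Translate the eye, without rotating it, around the loop
\[
c=[g_1,[g_2,\ldots,[g_{w-1},g_w]\cdots]].
\]
The resulting homeomorphism becomes trivial when the eye is filled. It also becomes trivial when some $g_i$ is filled, because $c$ is then null-homotopic. So it and its inverse define twists with $w+1$ holes, which we call \emph{pushes of weight $w$}.

Suppose that the eye is capped by a small disc, through which a strand passes once. Then the push returns the same manifold, with the strand dragged around $c^{\pm1}$. The $g_i$ can be embedded so as to represent any loops, and commutators of this shape generate $\gamma_w$. So finitely many pushes of weight $w$ will make any given curve in $\gamma_w$ null-homotopic.

\begin{lem}\label{L:slide}
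Suppose that a twist in $M$ has $n$ holes, one of which, $x$, lies in $\gamma_w\pi_1M$ with $w\geq2$. Its surface can be re-embedded, without moving the other holes, so that $x$ is null-homotopic and so that the twisted manifold changes by a sequence of twists with at least $n+w-1$ holes.
\end{lem}

\begin{proof}
Apply pushes of weight $w$ to the band along $x$. Twisting along the pushed surface has the same result as performing both the original twist and the push. One crossing change takes the band out of the eye, and the push then has no effect. Now apply Lemma \ref{L:cross}.
\end{proof}

\subsection{Realizing twists}

\begin{lem}\label{L:approx}
Let $M$ be a $\Dp$--cover, and consider a twist along $\Sigma\subset M$. Suppose that one hole $x$ is null-homotopic, and that another hole $y$ lies in $\gamma_N\pi_1M$, where $N\geq1$. Then there are disjoint copies $\Sigma_0,\ldots,\Sigma_{p-1}$ of the surface in $M$ such that:
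\begin{enumerate}
\item $\Sigma_0$ is isotopic to $\Sigma$.
\item For $j\neq0$, the hole $x$ of $\Sigma_j$ is capped. The cap may meet the other copies.
\item The hole $y$ of every copy lies in $\gamma_N\pi_1M$.
\item Twisting along all $p$ copies gives a $\Dp$--cover.
\end{enumerate}
\end{lem}

\begin{proof}
We first define $\psi\colon\pi_1\Sigma\to\hat\Delta$ on a basis containing $x$ and $y$, so that $\lambda_0\psi$ is the class of $\Sigma$. By \eqref{E:u}, the element $zu_\sigma$ lifts to $z$ on the sheet fixed by the reflection $\sigma$ and to $1$ on all other sheets, and it maps to $z$ in $\fp(S^3)$.

The class of $x$ is $1$ or $z$. Put $\psi(x)=1$ or $\psi(x)=zu_t$ accordingly. Then $\lambda_j\psi(x)=1$ for $j\neq0$.

Since $\lambda_0$ is onto, the class of $y$ has a preimage whose underlying loop is in $\gamma_N\Delta$. If this preimage is non-trivial in $\fp(S^3)$, multiply it by $zu_\sigma$ for some $\sigma\neq t$. Call the result $\psi(y)$. It has the required $0$th lift, it dies in $\fp(S^3)$, and all of its lifts lie over $\gamma_N\pi_1M$. On the remaining basis elements choose any preimages.

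Let $\bar\Sigma\subset S^3-K$ have class $\psi$, and let the $\Sigma_j$ be its lifts. By Lemma \ref{L:ribbon}, each $\Sigma_j$ can be brought to the form required in (1) or (2) by crossing changes with itself. Likewise, crossing changes in $S^3$ will make the hole $y$ of $\bar\Sigma$ capped, and then Lemma \ref{L:descent} gives (4). It remains to see that these $p+1$ tasks can be carried out independently, by crossing changes of $\bar\Sigma$ in $S^3-K$.

A crossing change along an arc with monodromy $g$ lifts to crossing changes between $\Sigma_i$ and $\Sigma_{ig}$. Considered by itself, $\Sigma_i$ changes only by an isotopy unless $ig=i$.

To change a crossing of $\Sigma_j$ with itself, project the arc generically to $S^3$. Its monodromy fixes $j$. If it is the identity, insert a lasso around $K$ whose colour fixes $j$; this changes the arc upstairs by an isotopy. The monodromy is now a reflection whose only fixed point is $j$, so the isotopy class of every other $\Sigma_i$ is preserved.

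Having dealt with all the lifts, turn to $S^3$. Inserting lassos around $K$ does not change the isotopy class of an arc in $S^3-\bar\Sigma$, and it allows us to make the monodromy equal to $s$. As $s$ has no fixed points, the isotopy class of every $\Sigma_i$ is preserved.
\end{proof}

Each $\Sigma_j$ with $j\neq0$, together with its cap, can be shrunk to a thin ribbon around a graph. So finitely many crossing changes between \emph{different} copies will make the caps disjoint from everything else, after which only the twist along $\Sigma_0$ has any effect. We call this process \emph{disentangling}. By Lemma \ref{L:cross}, if $\Sigma$ has $n$ holes, then each step changes the twisted manifold by a twist with at least $2n-2$ holes.

\begin{prop}\label{P:twists}
Let $M$ be a $\Dp$--cover. Either of the following turns $M$ into a $\Dp$--cover:
\begin{enumerate}
\item[(a)] a twist with at least $k+1$ holes, one of which lies in $\gamma_k\pi_1M$;
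\item[(b)] a twist with at least three holes, two of which lie in $\gamma_p\pi_1M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be the number of holes.

(a) Since $n+k-1\geq2k$, Lemma \ref{L:slide} and Proposition \ref{P:exact} allow us to assume that one hole is null-homotopic. Apply Lemma \ref{L:approx} with $N=1$. Disentangling leads from the $\Dp$--cover which it provides to the manifold we want, by twists with at least $2n-2\geq2k$ holes. Proposition \ref{P:exact} applies to each of these.

(b) We use downward induction on $n$, the case $n\geq2k$ being Proposition \ref{P:exact}. Call the two given holes $x$ and $y$. As before, we may assume that $x$ is null-homotopic. Apply Lemma \ref{L:approx} with $N=p$, and disentangle. At every stage, the holes $x$ and $y$ of each copy lie in $\gamma_p\pi_1M$. By Lemma \ref{L:lcs} they lie in $\gamma_p$ of the fundamental group of the twisted manifold as well. The twist given by Lemma \ref{L:cross} retains at least one of these holes from each of the two copies involved, and it has at least $2n-2>n$ holes. By the inductive hypothesis, each step takes a $\Dp$--cover to a $\Dp$--cover.
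\end{proof}

\subsection{Realizing surgeries}

We use the following theorem of Cochran, Gerges, and Orr \cite[Section 6]{CGO}; see also \cite[Theorem 3.25]{Mas}. \emph{For $k\geq2$, two closed $3$--manifolds have the same $k$th nilpotent type if and only if one is obtained from the other by a sequence of $\pm1$--framed surgeries, each along a knot lying in $\gamma_k$ of the fundamental group of the manifold at that stage.} In particular, the sequence may be taken to run in either direction.

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $M$ be a $\Dp$--cover and let $J\subset M$ be a knot in $\gamma_k\pi_1M$. Fix a sign, and write $M(J)$ for the result of $\pm1$--surgery. It suffices to show that $M(J)$ is a $\Dp$--cover.

\emph{Step 1: If $J\in\gamma_N\pi_1M$ with $N\geq2$, then its meridian $m$ lies in $\gamma_N\pi_1M(J)$.} Let $E=\pi_1(M-J)$. The preferred longitude can be written as $cv$ with $c\in\gamma_NE$ and $v\in\ncl{m}$. Both the longitude and $c$ are null-homologous in $M-J$, whereas $m$ has infinite order in homology. So $v\in[\ncl{m},E]$. Surgery sets $m=(cv)^{\mp1}$. In the nilpotent group $\pi_1M(J)/\gamma_N$, the subgroup $\ncl{m}$ therefore equals its commutator with the whole group, and so it is trivial.

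\emph{Step 2: Null-homotopic knots.} If $J$ is null-homotopic, it is obtained by crossing changes from an unknot, and surgery on the unknot gives $M$. Consider one such crossing change, from $J_0$ to $J_1$. It is a full twist along a thin disc around an arc $\delta_1$, where the disc meets $J_0$ at the two ends of $\delta_1$ with opposite signs. Slide these ends along $J_0$ until they are adjacent, and join them by a short arc $\delta_0$ parallel to the knot. Thicken $\delta_0\cup\delta_1$ to an annulus which contains the disc and meets $J_0$ in just these two points. Let $\Sigma$ be this annulus with small discs around the two points removed. Its holes are the two resulting meridians of $J_0$ and one boundary component of the annulus.

Let $\tau_0$ and $\tau_1$ be the Dehn twists of $\Sigma$ about the curves which enclose $\delta_0$ and $\delta_1$, both with the handedness of the crossing change. Regluing by $\tau_1$ turns $J_0$ into $J_1$, while regluing by $\tau_0$ changes $J_0$ by an isotopy. Both preserve the surgery coefficient, because the curves have linking number zero with the knot. So $M(J_1)$ is obtained from $M(J_0)$ by regluing along a copy of $\Sigma$ by $\tau_0^{-1}\tau_1$. Filling any one of the three holes makes the two curves isotopic, so this is a twist. By Step 1, two of its holes lie in $\gamma_p\pi_1M(J_0)$. Proposition \ref{P:twists}(b) and induction show that $M(J)$ is a $\Dp$--cover.

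\emph{Step 3: The general case.} The knot $J$ is obtained from a null-homotopic knot by pushes of weight $k$, through knots which all lie in $\gamma_k\pi_1M$. Consider one such push, from $J_0$ to $J_1$. It preserves the preferred longitude, by Lemma \ref{L:lcs} applied to the knot exterior with $N=1$. So the same push turns $M(J_0)$ into $M(J_1)$. It has $k+1$ holes, and by Step 1 its eye lies in $\gamma_k\pi_1M(J_0)$. Proposition \ref{P:twists}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:spheres}]
By Stallings's theorem \cite{Sta}, homology cobordant manifolds have the same nilpotent types. A homology sphere has the same nilpotent types as $S^3$. By \cite{KM}, each $\rho$--equivalence class contains a two-bridge knot, whose cover is $S^3$. In the proof of Theorem \ref{T:main}(1), the knot is only ever changed by twists along surfaces whose loops lie in $\ker\rho$. Factoring the gluing maps into Dehn twists exhibits these as surgeries in $\ker\rho$. Such surgeries preserve the coloured untying invariant, which determines the $\rho$--equivalence class \cite{KM}.
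\end{proof}

\section{Explicit answers and sharpness}\label{S:explicit}

\subsection{Preliminaries}\label{SS:prelim}
In constructing $\Dp$--covers we may use links coloured by reflections, thanks to the following classical move. Bring together two differently coloured strands from different components, and insert $p$ half-twists. This joins the components. The preimage of a ball around the two strands is a ball both before and after the move, so the covering space is unchanged.

For example, take a coloured two-bridge knot and add $r$ split unknots coloured $t$. Each unknot contributes a handle joining sheet $i$ to sheet $-i$, for $i=1,\ldots,k$. So
\[
M_r=\#^{kr}(S^1\times S^2)
\]
is a $\Dp$--cover.

Next we recall the module structure of \cite{CM}. Let $M$ be a $\Dp$--cover, let $\tilde M$ be the regular $2p$--fold cover, so that $M=\tilde M/\langle t\rangle$, and lift a triangulation of $S^3$ in which the knot $K$ is a full subcomplex. The central elements $s^a+s^{-a}$ of $\Z[\Dp]$ act on $C_*(M)$. The element $1+s+\cdots+s^{p-1}$ annihilates
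\[
C'=\ker\big(C_*(M)\to C_*(S^3)\big).
\]
So $C'$ is a complex of $R$--modules, with $\theta$ acting as $s+s^{-1}$, and $H_1(M)=H_1(C')$ is an $R$--module.

\subsection{Cyclic homology}

\begin{proof}[Proof of Theorem \ref{T:cyclic}]
\emph{Necessity.} Every simplex outside $K$ contributes the same $R$--module to $C'$, up to isomorphism, and the same is true of the simplices in $K$. Since $\chi(S^3)=\chi(K)=0$, the Euler characteristic of $C'$ vanishes in the Grothendieck group of finitely generated $R$--modules. Apart from $H_1(C')$, the only non-zero homology group is $H_2(C')=\Z/p=R/(2-\theta)$, whose class is zero. So the class of $H_1(M)$ is zero. Being cyclic, $H_1(M)$ has the form $R/\mathfrak a$. As $R$ is a Dedekind domain, the vanishing of its class means that $\mathfrak a$ is principal.

\emph{Sufficiency.} The $k$th nilpotent type of $M$ consists of $\Z/m$ and a class in $H_3(\Z/m)$, and this class is determined by the linking form. By Theorem \ref{T:main}, it suffices to realize each non-singular linking form on $\Z/m$ by some $\Dp$--cover.

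Let $L\subset\Z^{\Omega}$ be the lattice with basis $\varepsilon_i-\varepsilon_{-i}$ for $1\leq i\leq k$, and let $\langle\,,\rangle$ be half of the standard inner product, so that this basis is orthonormal. Then $L$ is a free $R$--module on $v=\varepsilon_1-\varepsilon_{-1}$, and $R$ acts by self-adjoint maps. Let $B$ be a symmetric $r\times r$ matrix over $R$ whose diagonal entries lie in $1+2R$. We claim that some $\Dp$--cover has a surgery presentation whose linking matrix is the form $\langle B\,\cdot,\cdot\rangle$ on $L^r$.

Start with a two-bridge knot, whose cover is $S^3$. Take $r$ small discs $D_u$, each cutting off a small bump of an arc coloured $t$. Let $\alpha_u\subset D_u$ join the two points on the knot, and let $\alpha_{u,i}$ be its lifts. The preimage of $D_u$ consists of a disc and $k$ annuli, with cores $\alpha_{u,i}-\alpha_{u,-i}$. Framed by the annuli, these cores form a zero-framed unlink. Inserting a half-twist in the knot at $D_u$ lifts to Dehn twists in the annuli. With the right handedness, this is $+1$--surgery on their cores, relative to this framing. So far the linking matrix is the identity.

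Before inserting the half-twists, treat the $D_u$ as bands and make crossing changes between them. A crossing change between $D_u$ and $D_{u'}$ with monodromy $s^a$ clasps $\alpha_{u,i}$ with $\alpha_{u',i+a}$ for every $i$. For $u\neq u'$, this adds $\pm(\zeta^a+\zeta^{-a})$ to the $(u,u')$ and $(u',u)$ entries of the matrix. For $u=u'$, it adds twice that amount to the diagonal entry. These elements span $R$, which proves the claim.

Now let $\beta$ be an integer prime to $m$. Then $(\alpha,\beta)$ is the first column of a matrix in $SL_2(R)$. Since $R$ has infinitely many units, $SL_2(R)$ is generated by elementary matrices \cite{Vas,Lie}. So our matrix is a product of matrices $\left(\begin{smallmatrix}a_i&-1\\1&0\end{smallmatrix}\right)$. Let $B_0$ be the tridiagonal matrix with the $a_i$ on the diagonal and $-1$ beside it. Its cokernel is $R/\alpha R$, generated by the first basis vector, and $(B_0^{-1})_{11}=\beta/\alpha$.

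Squaring is a bijection of $R/2R$, because $2$ is unramified. So by adding multiples of the last basis vector to the others, we can turn $B_0\oplus(1)$ into a congruent matrix $B$ with diagonal in $1+2R$. The corresponding cover has first homology $\Z/m$, and a generator has self-linking $-\beta\langle\alpha^{-1}v,v\rangle$. Linking forms are non-singular, so $\langle\alpha^{-1}v,v\rangle$ has order $m$ in $\mathbb{Q}/\Z$. As $\beta$ varies, we obtain every non-singular form on $\Z/m$.
\end{proof}

\subsection{An obstruction from Massey products}
Put $\ell=p-2$. Suppose that all Massey products of fewer than $\ell-1$ classes in $H^1(M;\C)$ vanish, for all defining systems. Then
\[
\omega(x_1,\ldots,x_\ell)=\big(\langle x_1,\ldots,x_{\ell-1}\rangle\cup x_\ell\big)[M]
\]
is a well-defined multilinear form. For $p=5$ there is no hypothesis, and $\omega$ is the triple cup product form, up to sign.

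\begin{lem}\label{L:massey}
If such an $M$ is a $\Dp$--cover, then $\omega$ vanishes on each of the $k$ eigenspaces of $\theta$ in $H^1(M;\C)$.
\end{lem}

\begin{proof}
Order the vertices of $S^3$. Then $\Dp$ preserves the cup product of simplicial cochains on $\tilde M$, and the $t$--invariant cochains are the cochains of $M$. Consider the eigenvalue $\zeta^a+\zeta^{-a}$, where $a\not\equiv0\bmod p$. Let $A_n$ consist of the $t$--invariant cochains in the sum of the eigenspaces of $s$ with eigenvalues
\[
\zeta^{ja},\qquad j=-n,\,-n+2,\ldots,n.
\]
Each $A_n$ is a direct summand of the cochain complex of $M$, and $A_n\cup A_{n'}\subset A_{n+n'}$. Our classes have representatives in $A_1$. An exact cochain in $A_n$ has a primitive in $A_n$, so we can choose a defining system in which the cochain attached to $n$ consecutive classes lies in $A_n$. Then $\omega(x_1,\ldots,x_\ell)$ is half of the value on $[\tilde M]$ of a cocycle in $A_\ell$. No odd $j$ with $|j|\leq p-2$ is divisible by $p$, so this cocycle has no $s$--invariant part, and its value is zero.
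\end{proof}

\subsection{Five sheets}

\begin{proof}[Proof of Theorem \ref{T:five}]
Here $\theta^2+\theta=1$, and $R$ is a principal ideal domain, so $H$ is free for any $R$--module structure. The torsion-free group $\Lambda^3_RH$ embeds in the sum of the third exterior powers of the two eigenspaces of $H\otimes\C$. Thus Lemma \ref{L:massey} gives necessity.

For sufficiency, write $H=R^r$ with basis $v_1,\ldots,v_r$. The second nilpotent type of $M$ is the pair $(H,\omega)$, so we need only realize this pair. Start with $M_r$, whose cup product form is zero. Let $\mu_u$ be the meridian of the $u$th unknot, and let $\mu$ be a meridian of the two-bridge knot, both of colour $t$. We can identify $H_1(M_r)$ with $H$ so that the $i$th lift of $\mu_u\mu^{-1}$ is $c_iv_u$, where
\[
(c_0,\ldots,c_4)=(0,1,\theta,-\theta,-1).
\]
Conjugating, we find for each $a$ a loop in $\ker\rho$ whose $i$th lift is $c_{i-a}v_u$.

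Take any finite family of disjoint $Y$--graphs in the link complement whose leaves are such loops. By changing framings and crossings, make them split and trivial in $S^3$. By Lemma \ref{L:descent}, surgery on all their lifts gives a $D_{10}$--cover. Surgery on a $Y$--graph preserves homology and, with a fixed sign convention, adds the wedge of its three leaves to the cup product form \cite{GL}. So we can realize every integer combination of the elements
\[
\sum_{i\in\Z/5}c_{i-a}v_u\wedge c_{i-a'}v_{u'}\wedge c_{i-a''}v_{u''}.
\]

To see that these combinations include the whole kernel of $\Lambda^3_\Z H\to\Lambda^3_RH$, it is enough to generate the kernel of the multiplication map $R\otimes R\otimes R\to R$ by sums $\sum_ic_{i-a}\otimes c_{i-a'}\otimes c_{i-a''}$. Write $\theta_1,\theta_2,\theta_3$ for $\theta$ in the three factors. For $(a,a',a'')=(0,1,2)$, $(0,0,2)$, and $(0,0,1)$, the sums are
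\[
\theta_2\theta_3-\theta_1\theta_2,\qquad
\theta_1\theta_2+\theta_3-1,\qquad
\theta_1\theta_2\theta_3+\theta_1\theta_2-\theta_3.
\]
These and their permutations lie in the kernel. The quotient of $R\otimes R\otimes R$ by their span is generated by $1$ and $\theta_1\theta_2$, and it maps onto $R\cong\Z^2$. So they span the kernel.
\end{proof}

\subsection{The bounds are best possible}\label{SS:sharp}

We prove Theorem \ref{T:main}(2) and the last sentence of Theorem \ref{T:general} with the same example. Recall that $\ell=p-2\geq3$. For a vector space $V$, let $\mathfrak L_n(V)$ be the degree $n$ part of the free Lie algebra on $V$, and put
\[
\mathcal D(V)=\ker\big(V\otimes\mathfrak L_{\ell-1}(V)\to\mathfrak L_\ell(V)\big)\subset V^{\otimes\ell}.
\]
By Witt's formula, $\dim\mathcal D(\C^r)$ is asymptotic to $r^\ell/\ell(\ell-1)$ as $r\to\infty$.

Consider the links obtained from the $kr$--component unlink by surgery on tree claspers with $\ell$ leaves, each leaf being a meridian. Their Milnor invariants of length less than $\ell$ vanish, and those of length $\ell$ fill out a lattice which spans $\mathcal D(\C^{kr})$ \cite{HM,Hab}. Let $M$ be the result of zero-surgery on such a link. It is $Y_{p-4}$--equivalent to $M_r$. It also has the same $(k-1)$st nilpotent type as $M_r$. For $p=5$ this is automatic. For $p\geq7$ it follows from \cite[Theorem 6.10]{CGO}, according to which it is equivalent to the vanishing of the Milnor invariants of length less than $2(k-1)=p-3$. Finally, the form $\omega$ of $M$ is defined, and up to sign it is the tensor of Milnor invariants of length $\ell$ \cite{Por,GL}.

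If $M$ is a $\Dp$--cover, then by Lemma \ref{L:massey} this tensor vanishes on some $r$--dimensional subspace $U\subset H^1(M;\C)$. For fixed $U$, the restriction map $\mathcal D(\C^{kr})\to\mathcal D(U^*)$ is onto, so this is a linear condition of codimension $\dim\mathcal D(\C^r)$. The subspaces $U$ form a projective variety of dimension $(k-1)r^2$. For large $r$, the tensors which vanish on some $U$ therefore lie in a proper algebraic subset of $\mathcal D(\C^{kr})$. Such a subset cannot contain a spanning lattice. So some such $M$ is not a $\Dp$--cover, although $M_r$ is one.\qed

\end{document}
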